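\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}

\title{Euler tours in networks of infinite total length:\\ a proof of the Eulerianity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Peano continuum can be covered by a closed curve running through each of its edges exactly once if and only if all its edge cuts are even. This is the Eulerianity Conjecture of Gartside and Pitz. The tour can be given any H\"older exponent smaller than that of a given curve filling the space.
\end{abstract}

\section{Introduction}

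A recurring task in the theory of infinite networks is to turn a condition on finite cuts into a curve. Georgakopoulos \cite{G1} proved that a network of finite total resistance has only one current of finite energy that is \emph{non-elusive}, meaning that it obeys Kirchhoff's node law across every finite cut. His proof follows the difference of two such currents around a topological circle. That circle lives in the Freudenthal compactification of the graph $G$, where the theory of Diestel and K\"uhn \cite{DK} leads from cuts to curves.

If $G$ has edge lengths $\ell$ with finite sum, then this compactification is the metric completion $|G|_\ell$. If the sum is infinite, then $|G|_\ell$ may still be compact, but its boundary can be any compact metric space \cite{G2}, and finite cuts detect only the components of the boundary. Do cuts still produce curves in such a space?

The basic case of this question is Euler's theorem: the function that is $1$ on every edge is a non-elusive circulation modulo $2$ exactly when all finite cuts are even. Its natural setting is the class of \emph{Peano continua}, the compact, connected, locally connected metric spaces. By the Hahn--Mazurkiewicz theorem these are the continuous images of the circle $S^1$. An \emph{edge} of such a space is an open arc that is also an open subset, and an \emph{Euler tour} is a continuous surjection from $S^1$ that passes through each edge exactly once. Precise definitions are in Section~\ref{sdef}. Our main result is the following.

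\begin{theorem}\label{main}
Let $X$ be a Peano continuum and let $E$ be a set of disjoint edges of $X$. Then $(X,E)$ has an Euler tour if and only if all its cuts are even.
\end{theorem}

When $E$ consists of all maximal edges, this is the Eulerianity Conjecture. It was formulated by Gartside and Pitz \cite{GP}, following Bula, Nikiel and Tymchatyn \cite{BNT}. Gartside and Pitz proved that a Peano continuum has such a tour if and only if it is the image of a \emph{strongly irreducible} map on $S^1$, one that maps no proper closed subset onto the space. Thus Theorem~\ref{main} also characterises the strongly irreducible images of the circle, a problem going back to Treybig and Ward \cite{TW}.

The earlier results restrict the \emph{ground space}, which is what remains after deleting the edges. Harrold \cite{Ha} treated continua without edges, Diestel and K\"uhn \cite{DK} Freudenthal compactifications, and Espinoza, Gartside and Pitz \cite{EGP} zero-dimensional ground spaces. The strongest results that we know of are in \cite{GP}. They cover ground spaces that have dimension at most one, consist of finitely many Peano continua (see also \cite{BNT}), or are products of a zero-dimensional space with a Peano continuum. None of these includes, for example, a hyperbolic graph whose boundary is a $2$-sphere.

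Our proof is quantitative. It shows that, as measured by H\"older exponents, Euler tours are as regular as arbitrary space-filling curves.

\begin{theorem}\label{holder}
Suppose that all cuts of $(X,E)$ are even, and that $X$ is the image of an $\alpha$-H\"older map on $[0,1]$. Then for every $\alpha'<\alpha$ there is an $\alpha'$-H\"older Euler tour of $(X,E)$.
\end{theorem}

For networks, the outcome is that the lengths play no role in the existence of a tour.

\begin{corollary}\label{graphs}
Let $G$ be a connected locally finite graph with edge lengths $\ell$ such that $|G|_\ell$ is compact. Then $|G|_\ell$ has an Euler tour if and only if every finite cut of $G$ is even.
\end{corollary}

In particular, every Floyd or hyperbolic compactification of a one-ended graph with even degrees has an Euler tour.

Let us describe the difficulty. It is easy to approximate $X$ by finite Eulerian graphs. But their tours may cross a fixed region more and more often, and then they have no limit. One would like to cut $X$ into small Eulerian pieces, cut these again, and so on; this is the approach of \cite{GP}. Correcting parities moves edges from one piece to another, however, and may destroy the local connectedness that the next round needs.

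We avoid this by working in the finite graphs, and by going from small scales to large ones. At a single scale it is enough to keep \emph{one} side of each separation locally connected, and this can be done. We obtain a partition of the edges into a bounded number of trails of small diameter. We then regard these trails as the edges of a new graph, which is still locally connected at all larger scales, and repeat. The number of trails at each scale does not depend on the finer scales, and so the resulting tours are equicontinuous.

Section~\ref{sint} treats a single scale and Section~\ref{sfin} combines the scales. The theorems are proved in Section~\ref{smain}. In Section~\ref{sflow} we return to flows. We show that their directions cannot be prescribed, and we disprove the conjecture of \cite{G1} on the Dirichlet problem.

\section{Definitions and basic facts}\label{sdef}

Throughout, $(X,d)$ is a Peano continuum with more than one point, and $S^1$ has length $1$.

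\subsection{Edges, cuts and tours}

An \emph{edge} of $X$ is an open set $e\subseteq X$ that is the injective image of $(0,1)$ under a continuous map $[0,1]\to X$ taking $0$ and $1$ to points outside $e$. These points, which may coincide, are the \emph{ends} of $e$. Let $E$ be a set of disjoint edges. It is countable, and the compact set $X\setminus\bigcup E$ is its \emph{ground space}.

A \emph{cut} of $(X,E)$ is the set of edges with one end in $A$ and one in $B$, where $A,B$ are closed sets partitioning the ground space. Cuts are finite. Indeed, each edge of the cut contains a point at distance at least $d(A,B)/2$ from both $A$ and $B$. Infinitely many such points would accumulate inside an edge, which is impossible as the edges are open and disjoint.

An \emph{Euler tour} of $(X,E)$ is a continuous surjection $S^1\to X$ under which every point of $\bigcup E$ has exactly one preimage.

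Deleting finitely many edges from $X$ leaves a finite disjoint union of Peano continua. To see this, delete only their midpoints. This leaves a locally connected space, which retracts onto the set in question. So that set is compact and locally connected.

\subsection{Finite graphs in $X$}

Graphs may have loops and parallel edges. A graph is \emph{even} if all its degrees are even, and a \emph{trail} is a walk with at least one edge that repeats no edge. We use three elementary facts about finite graphs.
\begin{itemize}
\item In a connected graph, every vertex set $T$ of even size is the set of odd vertices of some forest, called a \emph{$T$-join}.
\item The edges of a graph with $2h$ odd vertices can be partitioned into cycles and $h$ paths.
\item The edges of a connected graph with $2h$ odd vertices can be partitioned into at most $\max(1,h)$ trails.
\end{itemize}

An \emph{$X$-graph} is a finite graph in which every vertex has a position in $X$, and every edge is represented by a continuous path in $X$ between the positions of its ends. These paths may intersect or be constant. The \emph{diameter} of a vertex set, trail or subgraph always means the diameter of its image in $X$. Connectedness always refers to the abstract graph.

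An $X$-graph is \emph{$(N,\delta)$-covered} if it is the union of at most $N$ connected subgraphs of diameter at most $\delta$. This is our finite substitute for local connectedness. The \emph{contact graph} of a set of trails has these trails as its vertices, two being adjacent if they share a vertex.

\subsection{Comparing scales}

We write $\delta\ll\eps$ if there is an integer $k\ge1$ such that, with $r:=5^{k+2}\delta$,
\begin{itemize}
\item $r\le\eps/2$, and
\item $X$ is covered by $k$ families $\cU_1,\dots,\cU_k$ of sets of diameter at most $\eps/2$, where distinct members of the same family have distance greater than $r$.
\end{itemize}
In that case $k\le\log_5(\eps/\delta)$. The relation is preserved when $\delta$ decreases or $\eps$ increases. We write $\delta\lll\eps$ if there are $\delta_1,\delta_2$ with
\[
\delta\ll\delta_1\ll\delta_2\qquad\text{and}\qquad 3\delta_2\ll\eps/2 .
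\]
For every $\eps>0$ there is a $\delta\ll\eps$: take a finite cover of $X$ by small sets, and let each set form a family of its own. Hence there is also a $\delta\lll\eps$. This is all that Theorem~\ref{main} requires.

\section{Intermediate results}\label{sint}

\subsection{From covers to partitions}

Our first lemma is a finite version of the partitioning theorem of Bing and Moise \cite{Bi,Mo}.

\begin{lemma}\label{part}
Let $\delta\ll\eps$ and $\lambda=\log_5(\eps/\delta)$. Let $H$ be a finite graph whose vertices have positions in $X$, and suppose that $V(H)$ is the union of at most $N$ connected sets of diameter at most $\delta$. Then $V(H)$ can be partitioned into at most $\lambda N$ connected sets of diameter at most $\eps$.
\end{lemma}

\begin{proof}
Let $k$, $r$ and the $\cU_i$ witness $\delta\ll\eps$. We proceed in $k$ steps. Step $i$ removes at most $N$ disjoint connected sets of diameter at most $\eps$. After it, no remaining vertex lies in $\bigcup\cU_i$, and the set of remaining vertices is the union of at most $N$ connected sets of diameter at most $3^i\delta$. Since no vertex survives all $k$ steps, this proves the lemma.

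Let $\cS$ be the cover available before step $i$, and put $\rho=3^{i-1}\delta$ and $W=\bigcup\cU_i$. Call a member of $\cS$ \emph{inner} if it has a vertex in $W$, and \emph{outer} if it is disjoint from all inner members. Let $Z$ be the union of the outer members. For each $S\in\cS$ that is neither inner nor outer, call the components of $H[S\setminus Z]$ the \emph{fragments} of $S$.

Consider the intersection graph of all inner members and all fragments. For each component of it that contains an inner member, remove the union of the sets in that component. These unions are disjoint and connected, they avoid $Z$, and there are at most $N$ of them. Every inner member and every fragment has diameter at most $\rho$ and lies within $2\rho$ of $W$. As $r>5\rho$, each removed set therefore lies within $2\rho$ of a single member of $\cU_i$. So its diameter is at most $\eps/2+4\rho\le\eps$.

What remains is $Z$ together with some whole fragments. Let $F$ be a remaining fragment of $S$. Then $F\ne S$, because $S$ meets an inner member and $F$ does not. Since $S$ is connected, $F$ has a neighbour in $S\cap Z$. Add $F$ to an outer member containing this neighbour. The enlarged outer members are connected, have diameter at most $3\rho$, and cover the remaining vertices.
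\end{proof}

\subsection{Splitting an even graph into small trails}

In the next lemma, the edges that we remove need not be locally connected in any sense. It is the edges that we keep which retain this property.

\begin{lemma}\label{parity}
Let $\delta\ll\eps$ and $\lambda=\log_5(\eps/\delta)$. Let $G$ be an even $X$-graph whose edges have diameter at most $\delta$, and suppose that $V(G)$ is partitioned into at most $N$ connected sets of diameter at most $\delta$. Then $E(G)$ can be partitioned into trails of diameter at most $\eps$, all but at most $\lambda^2N$ of which are closed.
\end{lemma}

\begin{proof}
Let $k$, $r$ and the $\cU_i$ be as before. We construct subgraphs $G=R_0\supseteq R_1\supseteq\dots\supseteq R_k$ such that
\begin{enumerate}
\item[(i)] $V(R_i)$ is partitioned into at most $N$ \emph{cells}, each connected in $R_i$ and of diameter at most $5^i\delta$;
\item[(ii)] $R_i$ has at most $iN$ odd vertices;
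\item[(iii)] if $i\ge1$, then no vertex of $R_i$ lies in $\bigcup\cU_i$.
\end{enumerate}

Given $R_{i-1}$, put $\rho=5^{i-1}\delta$ and $W=\bigcup\cU_i$. Call a cell \emph{inner} if it has a vertex within distance $2\rho$ of $W$, and \emph{outer} otherwise. A \emph{link} is an edge of $R_{i-1}$ between an inner and an outer cell. For an inner cell $A$, let $T_A$ be the set of its vertices that are incident with an odd number of links; if there is an odd number of such vertices, omit one of them from $T_A$. Choose a $T_A$-join $J_A$ in $R_{i-1}[A]$ without isolated vertices.

Let $R_i$ consist of the outer cells, all edges of $R_{i-1}$ having an end in an outer cell (with both their ends), and the forests $J_A$.

Every component of $J_A$ has a leaf, which lies in $T_A$ and is thus incident with a link. So each component of $R_i[A\cap V(R_i)]$ is joined by a link to some outer cell, and we add it to one such cell. Every added vertex is within $\rho+\delta\le2\rho$ of the outer cell to which it is added. The new cells therefore have diameter at most $5\rho$, which gives (i). They also avoid $W$, which gives (iii). Vertices of outer cells keep their degrees, and each inner cell contains at most one odd vertex of $R_i$. This gives (ii).

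Let $D_i$ be the graph formed by the edges in $E(R_{i-1})\setminus E(R_i)$. These edges have both ends in inner cells, so they lie within $4\rho$ of $W$. As $r>8\rho$, each component of $D_i$ lies within $4\rho$ of a single member of $\cU_i$. Its diameter is thus at most $\eps/2+8\rho\le\eps$. By (ii), $D_i$ has at most $(2i-1)N$ odd vertices, so it splits into cycles and at most $(2i-1)N$ paths.

By (iii), $R_k$ is empty. Hence the $D_i$ partition $E(G)$, and the total number of paths is at most $k^2N$.
\end{proof}

There may be very many closed trails in Lemma~\ref{parity}. A second application of Lemma~\ref{part} merges them.

\begin{proposition}\label{onescale}
Let $\delta\lll\eps$ and $\lambda=\log_5(\eps/\delta)$. The edges of every even, $(N,\delta)$-covered $X$-graph $G$ can be partitioned into at most $2\lambda^3N$ trails of diameter at most $\eps$.
\end{proposition}

\begin{proof}
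Let $\delta_1,\delta_2$ witness $\delta\lll\eps$. By Lemma~\ref{part}, $V(G)$ has a partition into at most $\lambda N$ connected sets of diameter at most $\delta_1$. The edges of $G$ have diameter at most $\delta$. So Lemma~\ref{parity} partitions $E(G)$ into trails of diameter at most $\delta_2$, of which at most $\lambda^3N$ are not closed.

Let $K$ be the contact graph of these trails, and position each trail at one of its points. For each of the subgraphs $C$ covering $G$, the trails containing an edge of $C$ form a connected set in $K$ of diameter at most $\delta+2\delta_2\le3\delta_2$. These sets cover $V(K)$. By Lemma~\ref{part}, the trails can be partitioned into at most $\lambda N$ classes, each connected in $K$, whose positions have diameter at most $\eps/2$.

The union of a class is a connected subgraph of $G$ of diameter at most $\eps/2+2\delta_2\le\eps$. If the class contains $h$ non-closed trails, then this subgraph has at most $2h$ odd vertices, and so it splits into at most $\max(1,h)$ trails. This gives at most $\lambda N+\lambda^3N$ trails in total.
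\end{proof}

\subsection{Turning trails into edges}

If we simply replaced each trail by an edge, we would lose the connections made at its inner vertices. We therefore first cut the trails at a few of their contacts. For Theorem~\ref{main} one can take $t=1$ in the next lemma. Larger $t$ reduces the number of contacts kept, by the spanner construction of \cite{ADDJS}.

\begin{lemma}\label{suppress}
Let $t\ge1$ be an integer, and let $G$ be a connected even $X$-graph whose edges are partitioned into at most $M$ trails of diameter at most $\eps$. These trails can be cut into at most $5M^{1+1/t}$ subtrails, which form the edges of a connected even $X$-graph $G^*$ with the following property: whenever $G$ is $(N,\delta)$-covered, $G^*$ is $(N,\delta+4t\eps)$-covered.
\end{lemma}

\begin{proof}
Let $K$ be the contact graph of the trails, and let $K'$ be a maximal spanning subgraph of $K$ with no cycle of length at most $2t$. The ends of every edge of $K$ are joined in $K'$ by a path of length at most $2t-1$. Moreover, $K'$ has at most $M+M^{1+1/t}$ edges. Otherwise it would have a subgraph of minimum degree greater than $1+M^{1/t}$, in which a ball of radius $t$ would contain more than $M$ vertices.

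For each edge of $K'$ choose a common vertex of the two trails, and cut each of them at one visit to this vertex. This produces at most $M+2|E(K')|\le5M^{1+1/t}$ subtrails. Let $G^*$ have these as its edges, and their endvertices as its vertices. A subtrail contributes an even amount to the degree of a vertex that it merely passes through, so $G^*$ is even. Each of the original trails is a connected subgraph of $G^*$, and trails adjacent in $K'$ share a vertex of $G^*$.

Let $C$ be a connected subgraph of $G$ with at least one edge. The trails containing an edge of $C$ form a connected set in $K$. For each edge of $K$ within this set, add the trails on a path of length at most $2t-1$ in $K'$ between its ends. The union $C^*$ of all these trails is a connected subgraph of $G^*$, and it lies within $2t\eps$ of $C$. If some subgraphs $C$ cover $G$, then the corresponding $C^*$ cover $G^*$. Taking $C=G$ shows that $G^*$ is connected.
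\end{proof}

Note that every Euler tour of $G^*$ is, when written out, an Euler tour of $G$.

\section{Euler tours in finite graphs}\label{sfin}

Fix an integer $t\ge1$, and positive numbers $\eps_0,\eps_1,\dots$ such that
\begin{equation}\label{scales}
(8t+1)\,\eps_{j+1}\lll\eps_j\qquad\text{for all } j\ge0 .
\end{equation}
In particular $\eps_{j+1}\le\eps_j/2$. Given positive integers $N_1,N_2,\dots$, put
\begin{equation}\label{Mj}
M_j:=5\Bigl(2N_{j+1}\bigl(\log_5(\eps_j/\eps_{j+1})\bigr)^3\Bigr)^{1+1/t}.
\end{equation}
The point of the next theorem is that $M_j$ depends on neither $G$ nor $n$.

\begin{theorem}\label{finite}
Let $G$ be a connected even $X$-graph, with at least one edge, that is $(N_j,\eps_j)$-covered for $j=1,\dots,n$. Then $G$ has an Euler tour which, for every $j<n$, is a concatenation of at most $M_j$ trails of diameter at most $\eps_j$.
\end{theorem}

\begin{proof}
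We construct connected even $X$-graphs $G=G_n,G_{n-1},\dots,G_0$, in this order. For $j<n$, the edges of $G_j$ will be at most $M_j$ trails of diameter at most $\eps_j$ that partition $E(G_{j+1})$. In addition,
\begin{equation}\label{inv}
G_j\text{ is }\Bigl(N_i,\ \eps_i+4t\sum_{j\le h<n}\eps_h\Bigr)\text{-covered for } i=1,\dots,n .
\end{equation}
This holds for $j=n$. Suppose that $G_{j+1}$ has been constructed. By \eqref{inv} with $i=j+1$, it is $(N_{j+1},(8t+1)\eps_{j+1})$-covered. By \eqref{scales} and Proposition~\ref{onescale}, its edges can be partitioned into at most $2N_{j+1}(\log_5(\eps_j/\eps_{j+1}))^3$ trails of diameter at most $\eps_j$. Apply Lemma~\ref{suppress} to this partition, and let $G_j:=G_{j+1}^*$. This graph has at most $M_j$ edges and satisfies \eqref{inv}.

By Euler's theorem $G_0$ has an Euler tour. Written out, it is an Euler tour of every $G_j$. Its division into the edges of $G_j$ is the required one.
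\end{proof}

Such divisions give a modulus of continuity in a standard way; compare \cite{BT}. Put $w_j:=\frac1{2(j+1)^2}$, so that $\sum_{j\ge0} w_j<1$.

\begin{lemma}\label{param}
Let $\gamma:S^1\to X$ be continuous, and let $J$ be a set of non-negative integers. Suppose that, for each $j\in J$, the circle can be divided into at most $L_j$ arcs whose images have diameter at most $\theta_j$. Then, after composing $\gamma$ with a homeomorphism of $S^1$, we have
\[
d(\gamma(a),\gamma(b))\le2\theta_j\qquad\text{whenever } j\in J\text{ and }|a-b|<w_j/L_j .
\]
\end{lemma}

\begin{proof}
Spread mass $w_j/L_j$ uniformly over each arc of the $j$th division. Sum over $j\in J$, and add a positive multiple of Lebesgue measure to make the total mass $1$. The resulting measure has full support and no atoms, and we reparametrise $S^1$ by it. An arc of mass less than $w_j/L_j$ contains no arc of the $j$th division, so it lies in the union of two consecutive ones.
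\end{proof}

\section{The main result}\label{smain}

\subsection{Existence of the tour}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\gamma$ is an Euler tour. It maps disjoint open arcs of $S^1$ homeomorphically onto the edges, so only finitely many edges have diameter above any given positive bound. Let $F$ be the cut defined by $A$ and $B$. Add to $A$ the edges with both ends in $A$, and do the same for $B$. This gives two disjoint closed sets with union $X\setminus\bigcup F$. The tour passes from one of them to the other exactly when it runs through an edge of $F$. Hence $|F|$ is even.

Now suppose that all cuts are even. Fix $t$ and $(\eps_j)$ satisfying \eqref{scales}. By the Hahn--Mazurkiewicz theorem, $X$ is covered by finitely many connected sets of diameter at most $\eps_j/2$. Let $N_j$ be the least number needed, and define $M_j$ by \eqref{Mj}. Enumerate $E$ as $e_1,e_2,\dots$.

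\medskip\noindent\emph{Finite approximations.}
Fix $n\ge1$. Let $X_n$ be obtained from $X$ by deleting the edges $e_i$ with $i\le n$, and let $0<\theta\le\eps_n/8$ be smaller than the diameter of $X$. Divide the closure of each deleted edge into finitely many arcs of diameter at most $\theta$, the \emph{edge tiles}. Since $X_n$ is a finite union of Peano continua, it is the union of finitely many compact path-connected sets of diameter at most $\theta$, the \emph{ground tiles}.

We define an $X$-graph. Its vertices are the endpoints of the edge tiles, and one further vertex $v_\tau$ positioned in each ground tile $\tau$. Its edges are the edge tiles and the following \emph{ground edges}:
\begin{itemize}
\item for any two intersecting ground tiles $\tau,\tau'$, a path in $\tau\cup\tau'$ from $v_\tau$ to $v_{\tau'}$;
\item for each end $x$ of a deleted edge and each ground tile $\tau\ni x$, a path in $\tau$ from $x$ to $v_\tau$.
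\end{itemize}

Let $D$ be a component of $X_n$. The vertices positioned in $D$ are connected to each other by ground edges. The deleted edges with exactly one end in $D$ form a cut of $(X,E)$, so their number is even. Therefore $D$ contains an even number of odd vertices. Choose a $T$-join for these vertices among the ground edges in $D$, and duplicate its edges. Doing this for every $D$ yields an even $X$-graph $\Gamma_n$.

Associate a connected subgraph with each tile: with an edge tile the corresponding edge, and with a ground tile $\tau$ the subgraph formed by all edges at $v_\tau$. This subgraph lies within $\theta$ of the tile. These subgraphs cover $\Gamma_n$, and those of two intersecting tiles share a vertex.

Let $C\subseteq X$ be connected. The tiles are closed and finite in number, so those meeting $C$ have a connected intersection graph. Hence the union of their subgraphs is connected, and it lies within $2\theta$ of $C$. It follows that $\Gamma_n$ is connected, and that it is $(N_j,\eps_j)$-covered for $j=1,\dots,n$.

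Theorem~\ref{finite} and Lemma~\ref{param} now give an Euler tour of $\Gamma_n$, parametrised as a closed curve $\gamma_n:S^1\to X$, such that
\begin{equation}\label{mod}
d(\gamma_n(a),\gamma_n(b))\le2\eps_j\qquad\text{whenever } j<n\text{ and }|a-b|<w_j/M_j .
\end{equation}
Every point of $X$ is within $\eps_n$ of the image of $\gamma_n$. For $i\le n$, the ground edges avoid $e_i$ and the vertices inside $e_i$ have degree $2$. So $\gamma_n^{-1}(e_i)$ is an open arc, mapped homeomorphically onto $e_i$.

\medskip\noindent\emph{The limit.}
By \eqref{mod} the $\gamma_n$ are equicontinuous. Pass to a subsequence converging uniformly to a map $\gamma$. Then $\gamma$ is surjective, and it satisfies the estimate \eqref{mod} for every $j$.

We claim that $\gamma^{-1}(x)$ is connected whenever $x$ lies in an edge $e$. Let $a,b$ be distinct points of $\gamma^{-1}(x)$, and let $I\subseteq e$ be a closed arc with $x$ in its interior. Since $e$ is open, $I$ is a neighbourhood of $x$ in $X$. So for large $n$ the set $\gamma_n^{-1}(I)$, which is an arc, contains both $a$ and $b$. Thus one of the two arcs of $S^1$ between $a$ and $b$ is mapped into $I$ by infinitely many $\gamma_n$, and hence by $\gamma$. Letting $I$ shrink to $x$, we find that $\gamma$ is constant on one of these two arcs. This proves the claim.

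The sets $\gamma^{-1}(x)$ with $x\in\bigcup E$ are therefore disjoint closed arcs or points. Collapsing each of them to a point turns $S^1$ into another circle, on which $\gamma$ induces an Euler tour $\tilde\gamma$ of $(X,E)$.
\end{proof}

The proof gives a little more. By \eqref{mod}, the domain of $\gamma$ can be divided into at most $2M_j/w_j$ arcs whose images have diameter at most $2\eps_j$. This property passes to $\tilde\gamma$. So by Lemma~\ref{param} we may parametrise the tour in such a way that, for all $j$,
\begin{equation}\label{final}
d(\tilde\gamma(a),\tilde\gamma(b))\le4\eps_j\qquad\text{whenever }|a-b|<w_j^2/(2M_j).
\end{equation}

There is also a version for open tours. Let $p\ne q$ be points of the ground space. Attach a new edge from $p$ to $q$ and apply Theorem~\ref{main}. We find that $X$ is covered by a path from $p$ to $q$ running through each edge exactly once if and only if the odd cuts are precisely those that separate $p$ from $q$.

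\subsection{H\"older continuity}

For Theorem~\ref{holder} we need consecutive scales to be close together. This is achieved by the ball-growing argument used for network decompositions; see \cite{LS}.

\begin{lemma}\label{grow}
Suppose that $X$ can be covered by $O(\delta^{-s})$ sets of diameter at most $\delta$, as $\delta\to0$. Then for every $\eta\in(0,1)$ we have $\delta\ll\delta^{1-\eta}$ for all sufficiently small $\delta$.
\end{lemma}

\begin{proof}
Fix an integer $k>s/\eta$, and put $r=5^{k+2}\delta$. Let $P\subseteq X$ be a maximal set with pairwise distances greater than $r$. Then $m:=|P|=O(\delta^{-s})$. Put $\kappa=m^{-1/k}\le1$.

We group the points of $P$ into clusters in $k$ rounds. At the start of a round, all points not yet in a cluster are \emph{active}. Choose an active point $x$, and let $b_i$ be the number of active points within distance $3ri$ of $x$. Take the least $i\ge0$ with $b_{i+1}\le(1+\kappa)b_i$. Since $(1+\kappa)^i\le m$, we have $i\le2\kappa^{-1}\log m$. Make the $b_i$ points a cluster, and deactivate all the $b_{i+1}$ points. Repeat until no point is active.

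Clusters from the same round have distance greater than $3r$. The fraction of the initially active points that a round leaves unclustered is at most $\kappa/(1+\kappa)<\kappa$. So no point is left after $k$ rounds.

Let $\cU_h$ consist of the closed $r$-neighbourhoods of the clusters of round $h$. These $k$ families cover $X$, and distinct members of one family have distance greater than $r$. Their diameters are $O(\delta^{1-s/k}\log(1/\delta))$, which is at most $\delta^{1-\eta}/2$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holder}]
Put $s=1/\alpha$. Dividing the domain of the given map into equal intervals shows that $X$ is covered by $O(\eps^{-s})$ connected sets of diameter at most $\eps$. Fix $\eta\in(0,1)$ and an integer $t\ge1$. For all small $\eps$, Lemma~\ref{grow} gives
\[
(8t+1)\eps^{1+\eta}\ll\eps^{1+2\eta/3}\ll\eps^{1+\eta/3}\qquad\text{and}\qquad3\eps^{1+\eta/3}\ll\eps/2 .
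\]
So if $\eps_0$ is small and $\eps_{j+1}:=\eps_j^{1+\eta}$, then \eqref{scales} holds. We run the proof of Theorem~\ref{main} with these scales.

We have $N_{j+1}=O(\eps_j^{-s(1+\eta)})$. Put $\sigma=s(1+\eta)(1+1/t)+\eta$. By \eqref{Mj}, $w_j^2/(2M_j)\ge\eps_j^\sigma$ for all large $j$. If $j$ is large and $\eps_{j+1}^\sigma\le|a-b|<\eps_j^\sigma$, then \eqref{final} yields
\[
d(\tilde\gamma(a),\tilde\gamma(b))\le4\eps_j\le4|a-b|^{1/(\sigma(1+\eta))}.
\]
Thus $\tilde\gamma$ is H\"older with exponent $1/(\sigma(1+\eta))$. This exponent tends to $\alpha$ as $\eta\to0$ and $t\to\infty$.
\end{proof}

We do not know whether the loss in the exponent is needed.

\begin{problem}
Does Theorem~\ref{holder} hold with $\alpha'=\alpha$?
\end{problem}

\section{Relationship to flows and the Dirichlet problem}\label{sflow}

Let $G$ be a connected locally finite graph with edge lengths $\ell$, and suppose that $|G|_\ell$ is compact. It is then a compact length space, and hence a Peano continuum. Let $E$ consist of the interiors of the edges of $G$.

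\begin{proof}[Proof of Corollary~\ref{graphs}]
Every cut of $(|G|_\ell,E)$ is a finite cut of $G$. Conversely, the two vertex classes of a finite cut of $G$ have positive distance, so their closures partition the ground space. The two notions of cut therefore agree, and Theorem~\ref{main} applies.
\end{proof}

\begin{corollary}\label{flows}
Let $f$ be a non-elusive circulation in $G$ with non-zero integer values. Then $|G|_\ell$ is covered by a closed curve that runs through each edge $e$ exactly $|f(e)|$ times.
\end{corollary}

\begin{proof}
Replace each edge $e$ by $|f(e)|$ parallel copies. The completion stays compact, because compactness of $|G|_\ell$ forces the edge lengths to tend to $0$. The net flow through a finite cut is $0$, so all finite cuts of the new graph are even. Project an Euler tour of its completion to $|G|_\ell$.
\end{proof}

In general this curve cannot follow the directions of $f$. Let $H$ have the vertices $(x,n)$ with $n\ge0$ and $x\in2^{-n}\mathbb Z\cap[0,1]$. Join consecutive vertices of each \emph{level} $n$ by horizontal edges, and join $(x,n)$ to $(x,n+1)$ by a vertical edge, which we picture as going down. Give all these edges length $2^{-n}$. The completion is compact, and the first coordinate identifies its boundary with $[0,1]$.

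Direct the even levels towards $x=1$ and the odd levels towards $x=0$. Direct the vertical edge below the last vertex of each level downwards, and all other vertical edges upwards. Each upward edge lies on a directed cycle within the two levels that it joins, and these cycles cover all edges. Their sum is a non-elusive circulation with positive integer values. A curve following its directions can descend only at $x=1$ and $x=0$ alternately, so it cannot get from level $0$ to the boundary.

The same graph settles a conjecture from the last section of \cite{G1}. Regard the lengths as resistances $r$. The conjecture states that if $|G|_r$ is compact, then every continuous function on its boundary is induced by a harmonic function, as its limit along the rays of finite resistance.

\begin{proposition}
This conjecture is false.
\end{proposition}

\begin{proof}
Replace each horizontal edge of level $n$ in $H$ by $8^n$ parallel copies. The completion remains compact with boundary $[0,1]$. Suppose that a harmonic function $u$ induces the boundary function $x\mapsto x$.

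First, $u$ is bounded. Otherwise we could choose vertices $(x_i,n_i)$ with $n_i$ strictly increasing, $\sum_i|x_{i+1}-x_i|<\infty$ and $|u(x_i,n_i)|\to\infty$. Moving from each of them first down and then horizontally to the next gives a ray of finite resistance along which $u$ does not converge.

So let $|u|\le K$. Each of the at most $2^{n+2}$ vertical edges meeting level $n$ carries a current of at most $2^{n+1}K$. By Kirchhoff's node law, the total current between two consecutive vertices of this level is at most $8\cdot4^nK$. The level has resistance $8^{-n}$ from end to end, so
\[
|u(1,n)-u(0,n)|\le8\cdot2^{-n}K\longrightarrow0 .
\]
But the vertical rays at $x=0$ and $x=1$ have finite resistance, so this difference tends to $1$, a contradiction.
\end{proof}

Thus compactness suffices for Euler's theorem, but not for its directed version or for the Dirichlet problem. The first of these failures suggests our last question.

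\begin{problem}
Which orientations of the edges of a Peano continuum are induced by an Euler tour?
\end{problem}

\begin{thebibliography}{99}
\bibitem{ADDJS} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9 (1993).
\bibitem{BT} T.~Banakh and M.~Tuncali. Controlled Hahn--Mazurkiewicz theorem and some new dimension functions of Peano continua. \emph{Topology Appl.} 154 (2007).
\bibitem{Bi} R.~H.~Bing. Partitioning a set. \emph{Bull. Amer. Math. Soc.} 55 (1949).
\bibitem{BNT} W.~Bula, J.~Nikiel and E.~D.~Tymchatyn. The K\"onigsberg bridge problem for Peano continua. \emph{Canad. J. Math.} 46 (1994).
\bibitem{DK} R.~Diestel and D.~K\"uhn. On infinite cycles I. \emph{Combinatorica} 24 (2004).
\bibitem{EGP} B.~Espinoza, P.~Gartside and M.~Pitz. Graph-like compacta: characterizations and Eulerian loops. \emph{J. Graph Theory} 95 (2020).
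\bibitem{GP} P.~Gartside and M.~Pitz. Eulerian spaces. \emph{Mem. Amer. Math. Soc.} (2023).
\bibitem{G1} A.~Georgakopoulos. Uniqueness of electrical currents in a network of finite total resistance. \emph{J. London Math. Soc.} 82 (2010).
\bibitem{G2} A.~Georgakopoulos. Graph topologies induced by edge lengths. \emph{Discrete Math.} 311 (2011).
\bibitem{Ha} O.~G.~Harrold. A note on strongly irreducible maps of an interval. \emph{Duke Math. J.} 6 (1940).
\bibitem{LS} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica} 13 (1993).
\bibitem{Mo} E.~E.~Moise. Grille decomposition and convexification theorems for compact metric locally connected continua. \emph{Bull. Amer. Math. Soc.} 55 (1949).
\bibitem{TW} L.~B.~Treybig and L.~E.~Ward, Jr. The Hahn--Mazurkiewicz problem. In \emph{Topology and Order Structures, Part 1}, Math. Centre Tracts 142, Amsterdam, 1981.
\end{thebibliography}

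\end{document}
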